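\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)},itemsep=2pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\DLG}{\mathbf{DLG}}
\newcommand{\Top}{\operatorname{top}}
\newcommand{\Bot}{\operatorname{bot}}
\newcommand{\fin}{\hspace*{\fill}$\diamond$}

\title{A short proof that every finite semigroup is nice\\
for quadratic word equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
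Diekert, Natterer, and Thumm proved that a quadratic word equation with
constraints in a finite semigroup from the variety $\DLG$ has solutions of
arbitrarily large exponent of periodicity as soon as it has infinitely many
solutions. We give a short and elementary proof, which pumps a single long
solution directly. The proof makes no use of the hypothesis on the semigroup,
so the theorem holds for arbitrary regular constraints.
\end{abstract}

\section{Introduction}\label{sec:intro}

The easiest way for a word equation to have infinitely many solutions is that
one of its solutions can be pumped, by inserting ever higher powers of some
word. In this article, we show that every sufficiently long solution of a
quadratic equation can be pumped, and that this can be done without violating
any given regular constraints.

\subsection{The Conjecture}

The \emph{exponent of periodicity} of a solution is the largest $m$ such that
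the value of some variable has a nonempty factor $p^m$. Diekert, Natterer, and
Thumm~\cite{DNT25} conjecture that this number is unbounded on every infinite
solution set of a word equation. They also ask what happens under regular
constraints, and they call a finite semigroup \emph{nice} for a class of
equations if the conjectured statement holds for all equations in the class
with constraints in that semigroup.

Their main theorem \cite[Thm.~1]{DNT25} concerns \emph{quadratic} equations,
where no variable has more than two occurrences. It says that all members of
$\DLG$, the finite semigroups whose regular $\mathcal{D}$-classes are right
groups, are nice for these equations.

\subsection{Historical Background}

The exponent of periodicity owes its prominence to Makanin's decision
procedure for word equations~\cite{Mak77}. According to~\cite{DNT25}, the
conjecture for quadratic equations without constraints was first settled by
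Laboureix in 2019, following ideas of Kharlampovich. The proof for $\DLG$
in~\cite{DNT25} works in the Matiyasevich solution graph. It attaches several
invariants to each strongly connected component (a leading $\cJ$-class, the
size of a playground, a set of players), and uses them to find on every cycle
an equation that is easy to pump. We know of no other proof. The later
article~\cite{DNT26} treats quadratic equations in groups and refers
to~\cite{DNT25} for the state of the art in free semigroups.

Our argument belongs to a different tradition, the method of \emph{filling the
positions}; see Karhum\"aki, Mignosi, and Plandowski~\cite{KMP00}. For
quadratic equations, Day, Manea, and Nowotka~\cite{DMN17} arrange the
positions of a solution in chains and shorten the solution by deleting a
factor along a chain. We use such chains for insertion instead. Inserting an
idempotent power in order to preserve the constraints is as in
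\cite[Sec.~6.2]{DNT25}. The two semigroup lemmas in Section~\ref{sec:uniform}
are of a standard kind; compare Brown's lemma~\cite{Bro71} and Almeida's link
between uniform recurrence and $\cJ$-classes~\cite{Alm04}. Finally, the
intuition comes from curves on surfaces, whose connection with word equations
is exploited in~\cite{SSS02}: our insertion imitates a Dehn twist along a
closed transversal of a foliation. None of the cited results is needed in our
proofs.

\subsection{Our Contribution}

We prove the following statement, which contains \cite[Thm.~1]{DNT25} as the
special case $S\in\DLG$. A version with an explicit bound is given in
Theorem~\ref{thm:pump}.

\begin{theorem}\label{thm:main}
Every finite semigroup $S$ is nice for all quadratic word equations.
\end{theorem}

The proof has three steps. First, a long solution word has a factor inside
which the constraints present no obstacle to pumping. Second, by the
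pigeonhole principle, a chain through this factor either is unrestricted or
comes back to the factor in a suitable way. Third, we insert powers of a word
along this chain. The equation is never transformed, and all that we use about
$S$ is that it is finite.

\section{Notation and Preliminaries}\label{sec:prelim}

Let $\Sigma$ and $\cX$ be disjoint finite sets of \emph{constants} and
\emph{variables}, and let $\Omega=\Sigma\cup\cX$. The \emph{positions} of a
word $W$ are the numbers $1,\dots,|W|$, and $W[i,j]$ is the factor occupying
the positions $i,\dots,j$.

\subsection{Word Equations}

An \emph{equation with constraints in a finite semigroup $S$} is a pair
$E=(U=V,\mu)$, where $U,V\in\Omega^+$ and $\mu\colon\Omega^+\to S$ is a
homomorphism. It is \emph{quadratic} if each variable $X$ occurs at most twice
in $UV$. A \emph{solution} is a homomorphism $\sigma\colon\Omega^+\to\Sigma^+$
that fixes the constants and satisfies $\sigma(U)=\sigma(V)$ as well as
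$\mu(\sigma(X))=\mu(X)$ for all $X\in\cX$.

We may and do assume that every variable occurs in $UV$. Indeed, if $X$ does
not, then $UX=VX$ has the same solutions and is still quadratic.

\begin{definition}
We write $\exp(E)=\infty$ if for every $m\geq1$ there is a solution $\sigma$
of $E$ such that some $\sigma(X)$ has a factor $p^m$ with $p\in\Sigma^+$. The
semigroup $S$ is \emph{nice} for quadratic equations if $\exp(E)=\infty$ for
every quadratic $E$ with constraints in $S$ that has infinitely many
solutions.\fin
\end{definition}

Conversely, $\exp(E)=\infty$ trivially implies that $E$ has infinitely many
solutions.

\subsection{Finite Semigroups}

For $u,v\in\Sigma^+$ we write $u\equiv v$ if $\mu(u)=\mu(v)$. We fix
$\omega\geq1$ such that $s^\omega$ is idempotent for all $s\in S$. Then, for
$z\in\Sigma^+$ and $x,y\in\Sigma^*$,
\begin{equation}\label{eq:stable}
z\equiv xzy \quad\Longrightarrow\quad x^\omega z\equiv z\equiv zy^\omega .
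\end{equation}
Indeed, iteration gives $z\equiv x^\omega zy^\omega$, and the image of the
latter word under $\mu$ does not change if we prepend $x^\omega$ or append
$y^\omega$.

\section{The Main Result}\label{sec:main}

Throughout this section, $E=(U=V,\mu)$ is a quadratic equation with
constraints in $S$. We fix a solution $\sigma$ and let
\[
W=\sigma(U)=\sigma(V),\qquad n=|UV|,\qquad c=(n+2)^2 .
\]

\subsection{Uniform Factors}\label{sec:uniform}

We begin by locating the part of $W$ in which we are going to pump.

\begin{definition}
A word $F\in\Sigma^+$ is \emph{$r$-uniform} if for each factor $z$ of $F$ with
$|z|=r$ there are $x,y\in\Sigma^*$ such that $z\equiv xFy$.\fin
\end{definition}

\begin{lemma}\label{lem:uniform}
If $|W|\geq c^{|S|}$, then $W$ has an $r$-uniform factor of length $cr$ for
some $r\geq1$.
\end{lemma}

\begin{proof}
For $w\in\Sigma^+$ let $J(w)=\mu(\Sigma^*w\Sigma^*)$. If $F$ is not
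$r$-uniform, then it has a factor $z$ of length $r$ with $\mu(z)\notin J(F)$,
so that $J(F)\subsetneq J(z)$. If the lemma failed, we could thus descend
through factors of $W$ of lengths $c^{|S|},c^{|S|-1},\dots,1$ and obtain a
strictly increasing sequence of $|S|+1$ nonempty subsets of $S$. This is
impossible.
\end{proof}

\begin{lemma}\label{lem:absorb}
Let $pz$ be a factor of an $r$-uniform word, where $p\in\Sigma^+$ and
$|z|=r\geq1$.
\begin{enumerate}
\item There is a word $t\in\Sigma^+$ with $tz\equiv z$.
\item If $z$ is a prefix of $pz$, then $p^\omega z\equiv z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By uniformity, $z\equiv xpzy$ for some $x,y\in\Sigma^*$. Hence,
$t=(xp)^\omega$ satisfies $tz\equiv z$ by~\eqref{eq:stable}. For the second
item, write $pz=zq$ and $t=up$. Then $z\equiv upz=uzq$, and
\eqref{eq:stable} yields $z\equiv zq^\omega=p^\omega z$.
\end{proof}

\subsection{Sites and Chains}\label{sec:chains}

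The symbols of $U$ cut $W=\sigma(U)$ into \emph{top blocks}, one for each
occurrence of a variable or constant. Likewise, the symbols of $V$ cut $W$
into \emph{bottom blocks}. There are $n$ blocks in total.

\begin{definition}
Let $r\geq1$. An \emph{$r$-site} is a pair $(X,k)$ with $X\in\cX$ and
$1\leq k\leq|\sigma(X)|-r$. The multigraph $G_r$ has the positions of $W$ as
its \emph{edges}, and each edge has a \emph{top end} and a \emph{bottom end}.
If $i$ is the $k$-th position in a top block belonging to $X$, and if $(X,k)$
is an $r$-site, then the top end of $i$ is attached to the vertex $(X,k)$.
Otherwise, this end is \emph{loose}, that is, attached to a vertex of its own.
Bottom ends are attached in the same way, using the bottom blocks.

The connected components of $G_r$ are the \emph{$r$-chains}. A chain is
\emph{anchored} if it has a loose end, and \emph{free} otherwise.\fin
\end{definition}

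A path traverses each of its edges in one of two \emph{directions}:
\emph{downward}, from the top end to the bottom end, or \emph{upward}. We
record three immediate properties of $G_r$.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item\label{g:count} \emph{Every anchored $r$-chain is a path, and there are
at most $nr$ of them.} Indeed, the degree of a site $(X,k)$ is the number of
occurrences of $X$, so it is at most two; and only the last $r$ positions of a
block give rise to loose ends.
\item\label{g:word} \emph{If an end of $i$ is attached to the $r$-site
$(X,k)$, then $W[i+1,i+r]=\sigma(X)[k+1,k+r]$.} Thus, all sites and edges of
an $r$-chain are followed by the same word of length $r$.
\item\label{g:shift} \emph{Let $0\leq d\leq R-r$. If an end of $i$ is attached
to $(X,k)$ in $G_R$, then the same end of $i+d$ is attached to $(X,k+d)$ in
$G_r$.}
\end{enumerate}

\subsection{Returns}\label{sec:returns}

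The following configuration is what makes an anchored chain pumpable.

\begin{definition}
A \emph{return} joining two positions $i<j$ is a subpath of an anchored chain
whose two outermost edges are $i$ and $j$, which traverses $i$ and $j$ in the
same direction, and which has no edge $e$ with $i<e<j$.\fin
\end{definition}

\begin{example}
The equation $XabY=YbaX$ has the solution $X\mapsto aba$, $Y\mapsto abaaba$,
with $W=abaababaaba$. One of its $1$-chains is
\[
\bullet\xrightarrow{\;4\;}(Y,4)\xrightarrow{\;9\;}(X,1)
\xrightarrow{\;1\;}(Y,1)\xrightarrow{\;6\;}\bullet\,,
\]
where arrows point from top ends to bottom ends. The edges $4,9,1$ form a
return joining $1$ and~$4$. Inserting powers of $W[2,4]=baa$ at its inner
vertices $(X,1)$ and $(Y,4)$ gives the solutions $X\mapsto a(baa)^mba$,
$Y\mapsto abaa(baa)^mba$.\fin
\end{example}

\begin{lemma}\label{lem:return}
Let $I$ be an interval of $(c-1)r$ positions of $W$. Then some position in $I$
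lies on a free $r$-chain, or two positions in $I$ are joined by a return in
$G_r$.
\end{lemma}

\begin{proof}
Suppose that all positions in $I$ lie on anchored $r$-chains, and let
$R=r+nr$. A free $R$-chain is also a free $r$-chain, so all positions in $I$
lie on anchored $R$-chains as well. Without its last $nr$ positions, $I$ still
has $(c-1-n)r>nR$ elements. By~\ref{g:count}, two of these, say $h$ and
$h+\delta$ with $\delta>0$, lie on the same $R$-chain. By the symmetry between
$U$ and $V$, we may assume that the subpath from $h$ to $h+\delta$ traverses
$h$ downward. Its inner vertices are $R$-sites, so by~\ref{g:shift} we can
shift it by any $d\in\{0,\dots,nr\}$ to a path in $G_r$. This shows:
\begin{itemize}
\item[$(*)$] For each $i\in\{h,\dots,h+nr\}$, the position $i+\delta$ belongs
to $I$ and to the $r$-chain of $i$, and the subpath from $i$ to $i+\delta$
traverses $i$ downward.
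\end{itemize}
By~\ref{g:count} again, two of the $nr+1$ positions $h,\dots,h+nr$ lie on the
same $r$-chain $P$. Choose such a pair $i<j$ with $j-i$ minimal, so that $P$
has no edge $e$ with $i<e<j$. Now walk through the path $P$ from one end to
the other, and list its edges that belong to $I$ in the order in which they
are met. There are two cases.
\begin{itemize}
\item The list is monotone. Reversing the walk if necessary, we may take it to
be increasing. Then $i+\delta$ is met after $i$, and $j+\delta$ after $j$.
By~$(*)$, the walk traverses both $i$ and $j$ downward. Hence, its part from
$i$ to $j$ is a return.
\item The list is not monotone. Then it has three consecutive entries $e,f,g$
such that the number $f$ is not between the numbers $e$ and $g$. Two of these
three edges are traversed in the same direction. The part of the walk that
joins them is a return: its other edges lie outside the interval $I$, except
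for $f$ if the two edges are $e$ and $g$.\qedhere
\end{itemize}
\end{proof}

\subsection{Pumping}\label{sec:pump}

It remains to insert words along the chain that we have found.

\begin{theorem}\label{thm:pump}
If the quadratic equation $E=(U=V,\mu)$ with constraints in $S$ has a solution
$\sigma$ with $|\sigma(U)|\geq(|UV|+2)^{2|S|}$, then $\exp(E)=\infty$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:uniform}, the word $W$ has an $r$-uniform factor $F$ of
length $cr$. Fix an occurrence of $F$, and let $I$ consist of its positions
except for the last $r$.

Given a set $M$ of $r$-sites and $t\in\Sigma^+$, define $\sigma_m$ by
inserting $t^m$ after the $k$-th letter of $\sigma(X)$ for every $(X,k)\in M$.
Let $\Top(M)$ and $\Bot(M)$ be the sets of edges whose top end, respectively
bottom end, is attached to a site in $M$. Then $\sigma_m(U)$ arises from $W$
by inserting $t^m$ after each position in $\Top(M)$, and $\sigma_m(V)$ arises
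in the same way from $\Bot(M)$. We choose $M\neq\emptyset$ and $t$ according
to the two cases of Lemma~\ref{lem:return}.
\begin{itemize}
\item Some $i\in I$ lies on a free $r$-chain. Let $M$ be the vertex set of
this chain. Both $\Top(M)$ and $\Bot(M)$ equal its edge set, so
$\sigma_m(U)=\sigma_m(V)$ for any choice of $t$. Let $z=W[i+1,i+r]$. As
$W[i,i+r]$ is a factor of $F$, Lemma~\ref{lem:absorb}\,(1) provides
$t\in\Sigma^+$ with $tz\equiv z$.

\item A return joins $i<j$ in $I$. Let $M$ be the set of its inner vertices,
which are sites, and let $C$ be the set of its edges other than $i$ and $j$.
Since $i$ and $j$ are traversed in the same direction, one of $\Top(M)$ and
$\Bot(M)$ is $C\cup\{i\}$ and the other is $C\cup\{j\}$. Let $p=W[i+1,j]$ and
$t=p^\omega$. No element of $C$ lies in $\{i,\dots,j\}$, and it makes no
difference whether $t^m$ is inserted directly before or directly after the
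factor $p$. Hence, $\sigma_m(U)=\sigma_m(V)$. By~\ref{g:word}, the word
$z=W[i+1,i+r]$ equals $W[j+1,j+r]$. Therefore, $pz=W[i+1,j+r]$ is a factor of
$F$ with prefix $z$, and Lemma~\ref{lem:absorb}\,(2) yields $tz\equiv z$.
\end{itemize}
In both cases, each site $(X,k)\in M$ is followed by $z$ in $\sigma(X)$,
by~\ref{g:word}. If we carry out the insertions into $\sigma(X)$ from left to
right, then each of them replaces a factor $z$ by $t^mz\equiv z$. Thus,
$\sigma_m(X)\equiv\sigma(X)$ for all $X\in\cX$, and $\sigma_m$ is a solution
of $E$. Since $M\neq\emptyset$, some $\sigma_m(X)$ has the factor $t^m$.
\end{proof}

Every variable occurs in $UV$ and $\Sigma$ is finite, so only finitely many
solutions stay below the bound in Theorem~\ref{thm:pump}. This proves
Theorem~\ref{thm:main}.

\begin{remark}
The proof is unchanged if variables may take the empty word as their value. It
also covers quadratic systems, by the usual encoding (see
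\cite[Sec.~3.1]{DNT25}): concatenate the equations with a new constant $\#$ as
separator, and map $\#$ to a zero newly adjoined to $S$.\fin
\end{remark}

\section{Conclusion and Open Problems}\label{sec:conclusion}

For the class of quadratic equations, Theorem~\ref{thm:main} answers Problems
1, 2, and~3 of~\cite{DNT25} in the affirmative: the nice semigroups form a
variety, membership in it is decidable, and it contains $\mathbf{DO}$ and
$\mathbf{DS}$, simply because it comprises all finite semigroups. In
particular, the Brandt semigroup $B_2$ is nice for any number of constants,
and regular constraints alone cannot turn $XabY=YbaX$ into a counterexample.
Moreover, by Theorem~\ref{thm:pump}, if $S$ is fixed and a quadratic equation
has only finitely many solutions, then all of them have polynomial length.

The hypothesis that the equation is quadratic enters through~\ref{g:count}.
With three occurrences of a variable, chains may branch, and the general
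conjecture is not touched by our argument. The following two questions, which
go back to Problems 4 and~5 of~\cite{DNT25}, also remain. Pumping need not
preserve length constraints, and in a free group a chain may carry a word to
its inverse, so that~\ref{g:word} fails.

\begin{problem}
Can a quadratic equation with regular constraints and length constraints have
infinitely many solutions, but a bounded exponent of periodicity?
\end{problem}

\begin{problem}
Does Theorem~\ref{thm:main} extend to quadratic equations with rational
constraints in free groups?
\end{problem}

\end{document}
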